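\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\ol}{\overline}

\begin{document}

\title[root subgroup coordinates and orbits of a symmetric subgroup]
{Root subgroup coordinates and the orbits of a symmetric subgroup}
\author{Claude}
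\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barchini and Trapa attached to each set of simple roots of a complex reductive
group an orbit of a symmetric subgroup on the flag variety. They proved that,
along these orbits, the local intersection cohomology of their closures agrees
with that of torus orbit closures in a vector space. We give a short proof of
their theorem, for all equivariant local systems. The point is that the orbit
closures in question meet the big cell in coordinate subspaces, once the root
subgroups are multiplied in a suitable order.
\end{abstract}

\section{introduction}

This note gives a short proof of a theorem of Barchini and Trapa
\cite[Theorem 3.4]{bt} comparing two families of orbits. Let $G$ be a connected
complex reductive group with maximal torus $T$, simple roots $\Pi$ and flag
variety $\caB$. Let $K$ be the centralizer of $\exp(i\pi\rho^\vee)$, where
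$\rho^\vee$ is half the sum of the positive coroots, and assume that $K$ is
connected. The orbits $\caO_S$ of $T$ on the sum $\frg_{-1}$ of the negative
simple root spaces are indexed by the subsets $S\subset\Pi$. An ordering of $\Pi$
determines a $T$-equivariant map $\epsilon:\frg_{-1}\to\caB$, and hence $K$ orbits
$Q_S=K\cdot\epsilon(\caO_S)$. Write $\Phi$ for pullback of irreducible equivariant
local systems from $Q_S$ to $\caO_S$. The theorem says that $\Phi$ preserves the
entries of the geometric multiplicity matrix,
\begin{equation}
\label{e:intro-a}
C_{K,\ol Q_\Pi}(\psi,\gamma)=C_{T,\frg_{-1}}(\Phi(\psi),\Phi(\gamma)),
\end{equation}
and that for the trivial local systems $\psi$ on $Q_{S'}$ and $\gamma$ on $Q_S$,
\begin{equation}
\label{e:intro-b}
C_{K,\ol Q_\Pi}(\psi,\gamma)=
\begin{cases}1&\text{if $S'\subset S$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Both statements are proved in Theorem \ref{t:main}, with \eqref{e:intro-a} holding
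in each cohomological degree separately. The dimensions, closure relations and
smoothness properties of the $Q_S$ are recovered in Corollary \ref{c:orbits}.

The idea is as follows. Multiplying the negative root subgroups, in any order,
gives coordinates on the big cell of $\caB$. No simple root is a root of $K$, so we
may put the roots of $K$ first and the negative simple roots next. In the resulting
coordinates, each $\ol Q_S$ is a coordinate subspace. Thus an open subset of
$\ol Q_\Pi$ is, orbit by orbit, the product of $\frg_{-1}$ with an affine space, and
such a factor has no effect on intersection cohomology.

The interest of the theorem lies on the Langlands dual side. The two matrices in
\eqref{e:intro-a} govern composition multiplicities for a split real group and a
split $p$-adic group. For instance, by the duality of \cite{v:ic4},
\eqref{e:intro-b} yields $2^{|\Pi|}$ composition factors of multiplicity one in a
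spherical principal series of the real group. We refer to \cite[Section 1]{bt} for
these applications.

For $\GL(n)$, the comparison is due to Ciubotaru and Trapa \cite[Theorem 2.5]{ct};
its analog for Schubert varieties goes back to Zelevinsky \cite{zel}. The orbits
$Q_S$ and the map $\epsilon$ for general $G$ come from \cite{bt}. The proof there
bounds $\dim Q_S$ from above using a variety of Bott--Samelson type, and from below
using two lemmas on stabilizers. It then identifies a dense subset with an induced
bundle and applies \cite[Proposition 7.14]{abv}, together with the fact that the
component groups for $K$ are abelian. The sequel \cite{bt2} treats more general
semisimple elements in place of $\rho^\vee$, which we do not consider, by the same
steps. (A comparison in the opposite direction appears in \cite{dhxz}.)

We keep from these papers the plan of passing to a dense subset which is a product.
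In particular, the map $m$ of \eqref{e:m} occurs for $\GL(n)$ in \cite{ct}, and
as an induced bundle in \cite{bt}. What changes is that we read off the
intersection of each $\ol Q_S$ with the big cell directly. This removes the
Bott--Samelson variety, the dimension estimates, the stabilizer lemmas, the induced
bundle and the input on component groups. The operations $\pi_\alpha^{-1}\pi_\alpha$
that we use are standard \cite{lv,rs}, and the argument is modeled on the familiar
description of the Schubert variety of a product of distinct simple reflections
(see \cite{lmp} for these varieties). Our proofs use no result of \cite{bt,bt2,ct},
only the textbook facts labeled (A)--(E) below.

\section{comparison of orbits}
\label{s:orbits}

Let $B\supset T$ be a Borel subgroup of $G$ with Lie algebra $\frb$, and let $\bar U$
be the unipotent radical of the opposite Borel subgroup. We regard $\caB\simeq G/B$
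as the set of conjugates of $\frb$. All closures are Zariski closures. For a root
$\beta$, put $U_\beta=\exp(\frg_\beta)$. For $\alpha\in\Pi$, let $P_\alpha\supset B$ be
the corresponding minimal parabolic subgroup and $\pi_\alpha:G/B\to G/P_\alpha$ the
projection. We need two facts from \cite[Sections 28.1 and 28.5]{h}.
\begin{enumerate}
\item[(A)] If $V$ is a closed subgroup of $\bar U$ normalized by $T$, then
multiplication $\prod_\beta U_\beta\to V$, over the roots $\beta$ of $V$ taken in any
order, is an isomorphism of varieties.
\item[(B)] The map $u\mapsto u\cdot\frb$ is an isomorphism from $\bar U$ onto a dense
open subset $\Omega$ of $\caB$, the big cell.
\end{enumerate}

Let $K$ be the centralizer in $G$ of $\exp(i\pi\rho^\vee)$, \emph{assumed to be
connected}. It is a reductive group with maximal torus $T$, and its roots are the
roots of even height. In particular,
\begin{equation}
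\label{e:noncompact}
\text{no element of $-\Pi$ is a root of $K$.}
\end{equation}
Put $\bar U_K=\bar U\cap K$; by (A), this is an affine space. The orbit $K\cdot\frb$ is
the flag variety of $K$, so it is closed in $\caB$, and $\bar U_K\cdot\frb$ is its big
cell. Likewise $U_{-\alpha}\cdot\frb$ is the big cell of the projective line
$P_\alpha\cdot\frb$. Hence
\begin{equation}
\label{e:dense}
K\cdot\frb=\ol{\bar U_K\cdot\frb}
\qquad\text{and}\qquad
P_\alpha\cdot\frb=\ol{U_{-\alpha}\cdot\frb}.
\end{equation}

Fix any ordering $\Pi=\{\alpha_1,\dots,\alpha_n\}$. Write elements of
$\frg_{-1}=\bigoplus_i\frg_{-\alpha_i}$ as $z=z_1+\dots+z_n$, and for $S\subset\Pi$ let
\[
\caO_S=\{z\in\frg_{-1}\;|\; z_i\neq0\text{ if and only if }\alpha_i\in S\}.
\]
Since the simple roots are linearly independent, these sets are the $T$ orbits on
$\frg_{-1}$. The closure $\ol\caO_S$ is the vector space
$\bigoplus_{\alpha\in S}\frg_{-\alpha}$.

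\begin{defn}
\label{d:main}
Define a $T$-equivariant map $\epsilon:\frg_{-1}\to\caB$ by
\[
\epsilon(z)=\exp(z_n)\cdots\exp(z_1)\cdot\frb .
\]
For $S=\{\alpha_{j_1},\dots,\alpha_{j_s}\}$ with $j_1<\dots<j_s$, put
\[
Q_S=K\cdot\epsilon(\caO_S),
\qquad
Y_S=KP_{\alpha_{j_s}}\cdots P_{\alpha_{j_1}}\cdot\frb .
\]
Because $T\subset K$, the set $Q_S$ is a single $K$ orbit. Clearly
$Q_S\subset Y_S\subset Y_\Pi$.
\end{defn}

In \cite{bt}, $Q_S$ is defined as the orbit whose closure is $Y_S$. Proposition
\ref{p:chart} shows that the two definitions agree.

\begin{lemma}
\label{l:dense}
$Y_S$ is the closure of $\bar U_K\cdot\epsilon(\ol\caO_S)$.
\end{lemma}

\begin{proof}
For any subset $A\subset G$ we have
$\pi_\alpha^{-1}\pi_\alpha(A\cdot\frb)=AP_\alpha\cdot\frb$. The $\mathbb P^1$-bundle
$\pi_\alpha$ is both an open and a closed map, so $\pi_\alpha^{-1}\pi_\alpha$ commutes
with taking closures. With \eqref{e:dense}, this gives
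\[
\pi_\alpha^{-1}\pi_\alpha\bigl(\ol{A\cdot\frb}\bigr)
=\ol{AP_\alpha\cdot\frb}=\ol{AU_{-\alpha}\cdot\frb}.
\]
Start from $K\cdot\frb=\ol{\bar U_K\cdot\frb}$ and apply $\pi_\alpha^{-1}\pi_\alpha$ to
both sides, for $\alpha=\alpha_{j_s},\dots,\alpha_{j_1}$ in turn. The left side becomes
$Y_S$. The right side becomes the closure of
$\bar U_KU_{-\alpha_{j_s}}\cdots U_{-\alpha_{j_1}}\cdot\frb
=\bar U_K\cdot\epsilon(\ol\caO_S)$.
\end{proof}

\begin{prop}
\label{p:chart}
For each $S\subset\Pi$, we have $\ol Q_S=Y_S$. The map
\begin{equation}
\label{e:m}
m:\bar U_K\times\frg_{-1}\longrightarrow\caB,\qquad m(u,z)=u\cdot\epsilon(z),
\end{equation}
is an isomorphism onto the open subset $\ol Q_\Pi\cap\Omega$ of $\ol Q_\Pi$, and
\[
Q_S\cap\Omega=m(\bar U_K\times\caO_S),\qquad
\ol Q_S\cap\Omega=m(\bar U_K\times\ol\caO_S).
\]
\end{prop}

\begin{proof}
List the negative roots of $K$, then $-\alpha_n,\dots,-\alpha_1$, then the remaining
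negative roots, say $k$ of them. By \eqref{e:noncompact} no root is listed twice. So
(A) and (B) identify $\Omega$ with $\bar U_K\times\frg_{-1}\times\C^k$, and $m$ with the
inclusion of $\bar U_K\times\frg_{-1}\times\{0\}$. Thus $m$ is a closed embedding into
$\Omega$. In particular $m(\bar U_K\times\ol\caO_S)$ is closed in $\Omega$, and Lemma
\ref{l:dense} gives
\begin{equation}
\label{e:trace}
Y_S\cap\Omega=m(\bar U_K\times\ol\caO_S).
\end{equation}

Next, $m(\bar U_K\times\caO_S)\subset Q_S\subset Y_S$, and by the lemma the closure of
the first set is the last. Hence $\ol Q_S=Y_S$. By \eqref{e:trace} the orbits $Q_S$
have distinct closures, so they are pairwise disjoint. Their subsets
$m(\bar U_K\times\caO_S)$ already cover $Y_\Pi\cap\Omega$, so
$Q_S\cap\Omega=m(\bar U_K\times\caO_S)$.
\end{proof}

\begin{cor}
\label{c:orbits}
We have $\dim Q_S=\dim Q_\emptyset+|S|$. Moreover $Q_{S'}\subset\ol Q_S$ if and only if
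$S'\subset S$, and in that case $\ol Q_S$ is smooth along $Q_{S'}$. The union
\[
Y=\bigcup_{S\subset\Pi}Q_S=K\cdot\epsilon(\frg_{-1})
\]
is open in $\ol Q_\Pi$.
\end{cor}

\begin{proof}
Each $Q_{S'}$ meets $\Omega$, so by $K$-equivariance the first three assertions can be
checked in $\Omega$, where Proposition \ref{p:chart} makes them evident. The last holds
because $Y=K\cdot(\ol Q_\Pi\cap\Omega)$.
\end{proof}

\begin{example}
\label{ex:gl}
For $G=\GL(4,\C)$, there are two negative roots of even height and three negative
simple roots. The only one left is the lowest root, and $\ol Q_\Pi\cap\Omega$ is the
hyperplane on which its coordinate vanishes. Reordering $\Pi$ changes the coordinates,
and may change $Q_\Pi$.

For $G=\GL(2,\C)$, we have $K=T$ and $\ol Q_\Pi=\caB=\mathbb P^1$. The orbits are
$Q_\emptyset=\{0\}$, $Q_\Pi=\C^\times$ and $\{\infty\}$. So $Y$ can be a proper subset of
$\ol Q_\Pi$.
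\end{example}

\section{comparison of geometric multiplicities}
\label{s:mult}

We now deduce the main result, Theorem \ref{t:main}, from Proposition \ref{p:chart}.

\subsection{Preliminaries.}
Let $H$ be a connected complex algebraic group with finitely many orbits on a variety
$X$. Let $\Xi(H,X)$ be the set of pairs $\gamma=(Q,\caV)$, where $Q$ is an orbit and
$\caV$ is an irreducible $H$-equivariant local system on $Q$, up to isomorphism. Put
$d(\gamma)=\dim Q$. Let $\con(\gamma)$ be the extension of $\caV$ by zero, and let
$\IC(\gamma)=\IC(Q,\caV)$ be the intersection complex, normalized to restrict to $\caV$
in degree $0$ on $Q$. The irreducible perverse sheaf attached to $\gamma$ is
$\per(\gamma)=\IC(\gamma)[d(\gamma)]$.

For $\psi=(Q',\caV')$, let $c_i(\psi,\gamma)$ be the multiplicity of $\caV'$ in the
restriction to $Q'$ of the cohomology sheaf $\caH^i\IC(\gamma)$. For $K$ orbits on
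$\caB$, these numbers are the coefficients of the Kazhdan--Lusztig--Vogan polynomials
\cite{lv}. The geometric multiplicity matrix is
$C_{H,X}(\psi,\gamma)=\sum_i(-1)^ic_i(\psi,\gamma)$, so that in the Grothendieck group
\begin{equation}
\label{e:C}
[\per(\gamma)]=\sum_{\psi\in\Xi(H,X)}(-1)^{d(\gamma)}\,C_{H,X}(\psi,\gamma)\,[\con(\psi)].
\end{equation}
We need three standard facts.
\begin{enumerate}
\item[(C)] Equivariant local systems on $Q=H\cdot x$ correspond to representations of
the component group $A_H(x)$ of the stabilizer of $x$. As $H$ is connected, $A_H(x)$ is
a quotient of $\pi_1(Q,x)$. So irreducibility and isomorphism can be tested on the
underlying local systems.
\item[(D)] The inclusion of a nonempty Zariski open subset in a smooth connected
variety is surjective on fundamental groups. (The complement has real codimension at
least two.)
\item[(E)] Let $f$ be an open embedding into $X$, or a projection $\C^l\times X\to X$.
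Then $f^*\IC(Q,\caV)\simeq\IC(f^{-1}(Q),f^*\caV)$. See \cite[Section 5.4]{gm} or
\cite[Section 4.2]{bbd}.
\end{enumerate}

\subsection{Comparison.}
By Proposition \ref{p:chart}, the map $\epsilon:\caO_S\to Q_S$ is the homotopy
equivalence $z\mapsto(1,z)$ from $\caO_S$ to $\bar U_K\times\caO_S$, followed by the open
embedding $m$ into $Q_S$. By (D), it is surjective on fundamental groups. Pullback along
it therefore takes distinct irreducible local systems to distinct irreducible local
systems. By (C), we obtain an \emph{injective} map
\begin{equation}
\label{e:Phi}
\Phi:\Xi(K,Y)\longrightarrow\Xi(T,\frg_{-1}),\qquad
\Phi(Q_S,\caV)=(\caO_S,\epsilon^*\caV).
\end{equation}
On representations of component groups, $\Phi$ is pullback along
$A_T(x)\to A_K(\epsilon(x))$, so it is the map of \cite{bt}. We regard $\Xi(K,Y)$ as a
subset of $\Xi(K,\ol Q_\Pi)$.

\begin{theorem}[{\cite[Theorem 3.4]{bt}}]
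\label{t:main}
Assume that $K$ is connected, and fix any ordering of $\Pi$.
\begin{enumerate}
\item[(a)] For all $\psi,\gamma\in\Xi(K,Y)$ and all $i$, we have
$c_i(\psi,\gamma)=c_i(\Phi(\psi),\Phi(\gamma))$. In particular,
\[
C_{K,\ol Q_\Pi}(\psi,\gamma)=C_{T,\frg_{-1}}(\Phi(\psi),\Phi(\gamma)).
\]
\item[(b)] Let $\psi$ and $\gamma$ be the trivial local systems on $Q_{S'}$ and $Q_S$.
Then $\Phi(\psi)$ and $\Phi(\gamma)$ are the trivial local systems on $\caO_{S'}$ and
$\caO_S$, and both sides of the last equation equal $1$ if $S'\subset S$ and $0$
otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma=(Q_S,\caV)$, and let $p:\bar U_K\times\frg_{-1}\to\frg_{-1}$ be the
projection. Since $\bar U_K$ is contractible, $m^*\caV\simeq p^*\epsilon^*\caV$ on
$\bar U_K\times\caO_S$. Applying (E) to the open embedding $m$ into $\ol Q_\Pi$, and then
to $p$, we get
\[
m^*\IC(\gamma)\simeq\IC(\bar U_K\times\caO_S,\,m^*\caV)\simeq p^*\IC(\Phi(\gamma)).
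\]
Restriction to $\{1\}\times\frg_{-1}$ gives
$\epsilon^*\IC(\gamma)\simeq\IC(\Phi(\gamma))$. So the restriction of
$\caH^i\IC(\gamma)$ to any $Q_{S'}$ pulls back to the restriction of
$\caH^i\IC(\Phi(\gamma))$ to $\caO_{S'}$. Distinct irreducible constituents stay distinct
and irreducible, by \eqref{e:Phi}, and (a) follows.

For (b), trivial local systems pull back to trivial ones. Since $\ol\caO_S$ is a vector
space, $\IC(\Phi(\gamma))$ is the constant sheaf on it. Finally, $\ol\caO_S$ contains
$\caO_{S'}$ if $S'\subset S$, and is disjoint from it otherwise.
\end{proof}

\begin{remark}
\label{r:conventions}
We record how our formulation corresponds to the printed one.

(i) In \cite{bt}, the domain of $\Phi$ is written $\Xi(K,\ol Q_\Pi)$, with $\ol Q_\Pi$
identified with $K\cdot\epsilon(\frg_{-1})$. The latter set is $Y$, and $\Phi$ is
constructed there only on its orbits; \cite{bt2} states the result for $Y$, as we do.
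The domain cannot be enlarged to $\Xi(K,\ol Q_\Pi)$ in general. Indeed, the matrix
$C_{K,\ol Q_\Pi}$ is unitriangular, so (a) forces $\Phi$ to be injective, whereas for
$\GL(2,\C)$ there are three parameters on $\ol Q_\Pi$ and two on $\frg_{-1}$. Note also
that $C_{K,\ol Q_\Pi}(\psi,\gamma)=0$ if $\psi\in\Xi(K,Y)$ and $\gamma\notin\Xi(K,Y)$,
because $Y$ is open.

(ii) The sign in \eqref{e:C} appears in \cite{bt} both as $(-1)^{d(\gamma)}$ and as
$(-1)^{d(\psi)}$. Part (b) refers to the first choice. Part (a) holds for either, since
$d(\gamma)-d(\Phi(\gamma))=\dim Q_\emptyset$ does not depend on $\gamma$.

(iii) Our $Y_S$ is the image of the map $\tau^S$ of \cite[Proposition 2.3]{bt}. The
formula given there in terms of the $\pi_\alpha$ corresponds to the reverse ordering of
$\Pi$, to which the theorem applies equally.
\end{remark}

\begin{example}
\label{ex:formula}
The entries in (a) are easy to write down for all local systems. An irreducible local
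system $\phi$ on the torus $\caO_S$ has rank one. For $\alpha\in S$, let
$\mu_\phi(\alpha)$ be its monodromy around the origin of $\frg_{-\alpha}$, and put
$\mu_\phi(\alpha)=1$ for $\alpha\notin S$. Then $\IC(\phi)$ is an external tensor product
of sheaves on the lines $\frg_{-\alpha}$. The factor for $\alpha\notin S$ is the
skyscraper sheaf at $0$. The factor for $\alpha\in S$ is the constant sheaf if
$\mu_\phi(\alpha)=1$, and otherwise is the extension by zero of the local system with
monodromy $\mu_\phi(\alpha)$. Hence, for $\psi$ on $Q_{S'}$ and $\gamma$ on $Q_S$, the
Kazhdan--Lusztig--Vogan polynomial is $1$ if $S'\subset S$ and
$\mu_{\Phi(\psi)}=\mu_{\Phi(\gamma)}$, and is $0$ in every other case.
\end{example}

\begin{remark}
\label{r:general}
Apart from \eqref{e:noncompact}, the proof uses only that $K$ is connected and
reductive, contains $T$, and has finitely many orbits on $\caB$. It therefore applies
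without change to the identity component of a disconnected $K$. It also applies to the
identity component of any symmetric subgroup containing $T$, if $\Pi$ is replaced by the
set of noncompact simple roots and $\frg_{-1}$ by the sum of their negative root spaces.
Connectedness enters through \eqref{e:dense} and (C). According to
\cite[Remark 3.6]{bt}, the conclusion can fail without it, for example for
$\mathrm{SO}(8)$.
\end{remark}

\end{document}
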